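\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pairs}[1]{\left\langle#1\right\rangle}

\title{A Short Analysis of Cumulatively Fair Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic diffusion of indivisible tokens on a $d$-regular graph with $n$ nodes. A balancing scheme is \emph{cumulatively fair} if every edge gets its rounded-down share in each step, and the running totals that a node sends to its neighbors stay within a constant of each other.

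Berenbrink, Klasing, Kosowski, Mallmann-Trenn and Uzna\'nski showed that, with at least $d$ self-loops per node, such a scheme has discrepancy $\bigo(d\min\{\sqrt{\log n/\mu},\sqrt n\})$ after $\bigo(\log(Kn)/\mu)$ steps. Here $\mu$ is the spectral gap and $K$ the initial discrepancy.

We give a short, self-contained proof of their theorem. Both terms of the minimum come from one estimate: the distributions of the lazy random walk at times $t-1$ and $t$ have $\ell_1$-distance at most $\sqrt{\min\{t,2\ln n\}}/t$. Its proof uses only convexity and symmetry. A few more lines give discrepancy $\bigo(d\log n)$ on every connected regular graph, which answers their question whether $\sqrt n$ can be replaced by a polylogarithmic term.
\end{abstract}

\section{Introduction}

This paper is about \emph{discrete diffusion}. Tokens are placed on the nodes of a $d$-regular graph, and in each synchronous step every node passes some of its tokens to its neighbors. The aim is a small \emph{discrepancy}, that is, a small gap between the largest and the smallest load.

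If load is divisible, a node can send exactly the same fraction along every edge. The load then evolves like the distribution of a random walk and is essentially uniform after $T=\bigo(\log(Kn)/\mu)$ steps. With tokens, the shares must be rounded. Rabani, Sinclair and Wanka~\cite{RSW} proved that arbitrary rounding leaves discrepancy $\bigo(d\log n/\mu)$ at time $T$. Berenbrink {\it et al.}~\cite{B} identified a condition, cumulative fairness, under which the rounding errors partly cancel over time. Their main theorem \cite[Theorem~2.3]{B} lowers the bound to $\bigo(d\min\{\sqrt{\log n/\mu},\sqrt n\})$ for such schemes, provided that at least half of the edges at each node are self-loops.

\subsection{Our Contribution}

We prove all three claims of that theorem, for the same class of algorithms and with the same time bound. The proof is in Section~\ref{sec:fair}. It consists of two lemmas and a summation, together with two standard facts about the spectral gap that we verify in Section~\ref{sec:model}. It quotes no result on load balancing or random walks. Table~\ref{tab} compares it with the original proof.

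\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Step & Proof in \cite{B} & This paper\\
\midrule
Fairness on self-loops & simulation by a modified algorithm & not needed\\
Passing to the walk & flows over a window, split into several time ranges & one recursion (Lemma~\ref{lem:reduce})\\
Bound $\sqrt{\log n/\mu}$ & estimate quoted from \cite{LPW} & Lemma~\ref{lem:walk}\\
Bound $\sqrt n$ & separate spectral computation & Lemma~\ref{lem:walk} again\\
\bottomrule
\end{tabular}
\caption{The steps of the two proofs.}\label{tab}
\end{table}

\paragraph{Further results.}
The proof gives $\log^{3/2}n$ in place of $\sqrt n$ at no extra cost. This answers the question raised in \cite{B} at the end of the proof of their theorem; we know of no earlier answer. It also avoids an incorrect step in the original derivation of the $\sqrt n$ bound (Appendix~\ref{app:remarks}). Sections~\ref{sec:log} and~\ref{sec:good} are not needed for the main theorem. The first improves the bound to $\bigo(d\log n)$. The second gives a shorter derivation of the remaining upper bound of \cite{B}, which concerns good $s$-balancers.

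\paragraph{Technical contributions.}
Let $p_t$ be the distribution of the walk with transition matrix $P$, and let $g_t=p_t-p_{t-1}$. The next difference can be written in two ways, $g_{t+1}=Pg_t=(P-I)p_t$. For a lazy walk, the first expression is a sum of terms that are symmetric in the two ends of an edge, and the second is a sum of antisymmetric terms. So when we combine the two expressions and square, the cross term disappears. What remains bounds the growth of $t^2\sum_u g_t(u)^2/p_t(u)$ in one step by $1$, and also by twice the growth of the entropy. These two bounds give the two terms of the minimum.

\subsection{Related Work}

\paragraph{Diffusive load balancing.}
Propagating rounding errors through the powers of $P$ is the method of \cite{RSW}. The insight that cumulative fairness leaves only the differences $P^a-P^{a-1}$ is from \cite{B}; see also \cite{KP}. Our Lemma~\ref{lem:reduce} is a shorter route to it. Shiraga {\it et al.}~\cite{SYKY} reach the same differences by summation by parts, for a generalized rotor-router. For lazy symmetric chains with maximum degree $\Delta$ and mixing time $t^*$ they obtain the bound $\bigo(\Delta\sqrt{t^*\log t^*})$. Both \cite{B} and \cite{SYKY} rely on the classical estimate $\norm{g_t}_1=\bigo(1/\sqrt t)$, for which see \cite{LPW}. Sharper bounds for the rotor-router are known on hypercubes and tori~\cite{AB}.

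\paragraph{Random walks at consecutive times.}
Decay of order $1/t$ in $\ell_p$, for $1<p<\infty$, is known as analyticity and goes back to Stein~\cite{Stein}. In continuous time, the optimal angle of analyticity found by Liskevich and Perelmuter~\cite{LP} (see also \cite{HKV}), used with $p\approx\ln n$, yields the order $\sqrt{\log n}/t$. What we add is a direct real-variable proof in discrete time, and its use for load balancing. Norris, Peres and Zhai~\cite{NPZ} proved the related bound $\sum_u\sup_t p_t(u)=\bigo(\log n)$ from a maximal inequality.

\paragraph{Entropy and Fisher information.}
Combining two orthogonal representations of one derivative is the idea behind the Fisher information inequality of Stam and Blachman~\cite{Stam,Blachman}. Bounding the spatial gradient of a walk by its entropy increment is also a known device~\cite{EK,BDKY}; see \cite{Gournay} for a recent account. Lemma~\ref{lem:walk} puts these two ideas together.

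\subsection{Model and Notation}\label{sec:model}

We use the model of \cite{B}. The graph $G=(V,E)$ is simple, connected and $d$-regular, with $n\ge2$ nodes, and $u\sim v$ denotes adjacency. Besides its $d$ outgoing \emph{original edges}, each node has $d^\circ$ self-loops, where $1\le d^\circ=\bigo(d)$. We put $d^+=d+d^\circ$. Hidden constants depend only on the bound on $d^\circ/d$.

At the start of step $t\ge1$, node $u$ holds $x_t(u)$ tokens, and it distributes them over its $d^+$ edges. We write $f_t(e)$ for the number sent over edge $e$, and $F_t(e)=\sum_{\tau\le t}f_\tau(e)$. The average load is $\bar x$, and $K\ge1$ bounds the discrepancy of $x_1$.

The matrix $P$ has entries $P(u,u)=d^\circ/d^+$, $P(u,v)=1/d^+$ for $u\sim v$, and $0$ elsewhere. It is symmetric and stochastic, with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$. We set
\[
\mu=1-\max_{i\ge2}|\lambda_i|,\qquad T=\lceil\ln(Kn)/\mu\rceil,\qquad t_\mu=\lceil\ln(2n)/\mu\rceil .
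\]
If $d^+\ge2d$, all eigenvalues are nonnegative and $\mu=1-\lambda_2$. With fewer self-loops the absolute values cannot be dropped, and \cite[Lemma~A.1]{B} uses them too (see Appendix~\ref{app:remarks}).

We need two facts about $\mu$. If the entries of a vector $h$ sum to zero, then $\norm{P^th}_2\le e^{-\mu t}\norm h_2$. Comparing norms gives
\begin{equation}\label{eq:mix}
\norm{P^th}_1\le\sqrt n\,e^{-\mu t}\norm h_1
\qquad\text{and}\qquad
\norm{P^th}_\infty\le\sqrt n\,e^{-\mu t}\norm h_\infty .
\end{equation}
Moreover,
\begin{equation}\label{eq:gap}
\mu\ge 1/(d^+n^3),\qquad\text{and hence}\qquad \ln t_\mu=\bigo(\log n).
\end{equation}
Indeed, a unit eigenvector $h$ for $\lambda_2$ has an entry of absolute value at least $n^{-1/2}$ and an entry of the opposite sign. On a path between them, $h$ changes by at least $n^{-3/2}$ across some edge. Thus $1-\lambda_2=\frac1{d^+}\sum_{\{u,v\}\in E}(h(u)-h(v))^2\ge1/(d^+n^3)$. At the other end of the spectrum, $\lambda_n\ge(d^\circ-d)/d^+\ge-1+2/d^+$.

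\section{Results for Cumulatively Fair Balancers}\label{sec:fair}

\begin{definition}[\cite{B}]
An algorithm is \emph{cumulatively $\delta$-fair} if, for every step $t$ and node $u$,
\begin{itemize}
\item $f_t(e)\ge\lfloor x_t(u)/d^+\rfloor$ for each of the $d^+$ edges $e$ leaving $u$, and
\item $|F_t(u,v)-F_t(u,v')|\le\delta$ for all neighbors $v,v'$ of $u$ in $G$.
\end{itemize}
\end{definition}

For example, the rotor-router, which serves the edges of a node in round-robin order, has $\delta=1$. Sending $\lfloor x_t(u)/d^+\rfloor$ tokens to each neighbor has $\delta=0$. The following is Theorem~2.3 of \cite{B}, with a stronger second claim.

\begin{theorem}\label{thm:main}
For every cumulatively $\delta$-fair algorithm and every $t>T$, the discrepancy of $x_t$ is
\begin{enumerate}
\item[(i)] $\bigo\big((\delta+1)\,d\sqrt{\log n/\mu}\big)$ if $d^+\ge2d$;
\item[(ii)] $\bigo\big((\delta+1)\,d\log^{3/2}n\big)$, and in particular $\bigo\big((\delta+1)\,d\sqrt n\big)$, if $d^+\ge2d$;
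\item[(iii)] $\bigo\big((\delta+1)\,d\log n/\mu\big)$ if $d^+\ge d+1$.
\end{enumerate}
\end{theorem}

Fix a node $w$, and let $p_0$ be its indicator vector. Define
\[
p_t=P^tp_0,\qquad g_t=p_t-p_{t-1}\quad(t\ge1),\qquad R=\delta d+(d^+)^2/d=\bigo((\delta+1)d).
\]
The first lemma reduces the theorem to a statement about the vectors $g_t$. The idea is to compare $x_t$ with the loads $z_t$ that would result if every node divided its actual exports equally among its neighbors.

\begin{lemma}\label{lem:reduce}
For every cumulatively $\delta$-fair algorithm and every $t\ge0$,
\[
|x_{t+1}(w)-(P^tx_1)(w)|\le\delta d+R\sum_{a=1}^t\norm{g_a}_1 .
\]
\end{lemma}

\begin{proof}
Define
\[
y_t(u)=\frac{d^+}{d}\sum_{v\sim u}f_t(u,v),\qquad z_1=x_1,\qquad z_{t+1}=z_t+(P-I)y_t .
\]
Write $x_t(u)=qd^++r$ with $0\le r<d^+$. By the first fairness condition, $qd\le\sum_{v\sim u}f_t(u,v)\le qd+r$. So $x_t(u)$ and $y_t(u)$ both lie in $[qd^+,\,qd^++rd^+/d]$, and $\norm{y_t-x_t}_\infty\le(d^+)^2/d$.

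Let $\bar F_t(u)=\frac1d\sum_{v\sim u}F_t(u,v)=\frac1{d^+}\sum_{\tau\le t}y_\tau(u)$. Then
\[
x_{t+1}(u)=x_1(u)+\sum_{v\sim u}F_t(v,u)-d\bar F_t(u),\qquad
z_{t+1}(u)=x_1(u)+\sum_{v\sim u}\bar F_t(v)-d\bar F_t(u).
\]
By the second fairness condition, $\norm{x_{t+1}-z_{t+1}}_\infty\le\delta d$.

Hence $\eps_t=y_t-z_t$ satisfies $\norm{\eps_t}_\infty\le R$. The recursion now reads $z_{t+1}=Pz_t+(P-I)\eps_t$, so
\begin{equation}\label{eq:unroll}
z_{t+1}=P^tx_1+\sum_{a=1}^t(P^a-P^{a-1})\,\eps_{t+1-a}.
\end{equation}
Since $P$ is symmetric, row $w$ of $P^a-P^{a-1}$ is $g_a$, and the lemma follows.
\end{proof}

The second lemma is the core of the proof.

\begin{lemma}\label{lem:walk}
If $d^+\ge2d$, then $\norm{g_t}_1\le\sqrt{\min\{t,\,2\ln n\}}\,/\,t$ for all $t\ge1$.
\end{lemma}

\begin{proof}
The matrix $Q=2P-I$ is symmetric and stochastic. For a vector $h$ and a function $\psi$ on pairs of nodes, put
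\[
Mh(u,v)=\frac{h(v)+h(u)}2,\qquad Dh(u,v)=\frac{h(v)-h(u)}2,\qquad \pairs\psi=\sum_{u,v}Q(u,v)\,\psi(u,v).
\]
Then $(Ph)(u)=\sum_vQ(u,v)Mh(u,v)$ and $((P-I)h)(u)=\sum_vQ(u,v)Dh(u,v)$, while $\pairs{Mh}=\sum_uh(u)$. Set $g_0=0$ and
\[
\Phi_t=\sum_u\frac{g_t(u)^2}{p_t(u)},\qquad J_t=\pairs{\frac{(Dp_t)^2}{Mp_t}}.
\]
We read $0/0$ as $0$. Since $p_t\ge p_{t-1}/2$, we have $|g_t|\le p_t$, so every numerator below vanishes whenever its denominator does. We use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:cs}
\frac{(\sum_ic_ia_i)^2}{\sum_ic_ib_i}\le\sum_ic_i\frac{a_i^2}{b_i}\qquad(b_i,c_i\ge0).
\end{equation}
It gives $\norm{g_t}_1^2\le\Phi_t$, so it suffices to show that $t^2\Phi_t\le\min\{t,2\ln n\}$.

\smallskip\noindent\emph{One step.}
Let $\beta>0$; only $\beta=1$ is needed here. For all $t\ge0$,
\[
(t+\beta)\,g_{t+1}=t\,Pg_t+\beta\,(P-I)p_t\qquad\text{and}\qquad p_{t+1}=Pp_t .
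\]
Apply \eqref{eq:cs} at each node $u$ with the weights $Q(u,\cdot)$, and sum over $u$:
\begin{equation}\label{eq:step}
(t+\beta)^2\,\Phi_{t+1}
\le\pairs{\frac{(t\,Mg_t+\beta\,Dp_t)^2}{Mp_t}}
=t^2\pairs{\frac{(Mg_t)^2}{Mp_t}}+\beta^2J_t
\le t^2\Phi_t+\beta^2J_t .
\end{equation}
The equality holds because the cross term changes sign when $u$ and $v$ are exchanged. The last inequality uses $(Mg_t)^2/Mp_t\le M(g_t^2/p_t)$, which is \eqref{eq:cs} for two terms. Taking $\beta=1$ and summing, we get $t^2\Phi_t\le J_0+\dots+J_{t-1}$.

\smallskip\noindent\emph{Two bounds on $J_t$.}
First, $|Dp_t|\le Mp_t$, so $J_t\le\pairs{Mp_t}=1$. This gives $t^2\Phi_t\le t$.

Second, let $\eta(x)=x\ln x$, with $\eta(0)=0$, and let $H_t=-\sum_u\eta(p_t(u))\in[0,\ln n]$ be the entropy of $p_t$. For $|b|\le m$,
\[
b^2/m\le\eta(m+b)+\eta(m-b)-2\eta(m),
\]
because both sides vanish at $b=0$ together with their derivatives in $b$, and the second derivatives satisfy $\frac2m\le\frac1{m+b}+\frac1{m-b}$. Take $m=Mp_t$ and $b=Dp_t$. By convexity, $\sum_vQ(u,v)\,\eta(Mp_t(u,v))\ge\eta(p_{t+1}(u))$, and therefore
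\[
J_t\le-2H_t-2\pairs{\eta(Mp_t)}\le2(H_{t+1}-H_t).
\]
Thus $\sum_{t\ge0}J_t\le2\ln n$, which gives $t^2\Phi_t\le2\ln n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The entries of $g_a$ sum to zero, so \eqref{eq:mix} gives $\norm{g_{a+t_\mu}}_1\le\frac12\norm{g_a}_1$. Hence
\begin{equation}\label{eq:S}
S:=\sum_{a\ge1}\norm{g_a}_1\le2\sum_{a=1}^{t_\mu}\norm{g_a}_1 .
\end{equation}
For $t\ge T$, \eqref{eq:mix} also gives $\norm{P^tx_1-\bar x\mathbf 1}_\infty\le1/\sqrt n$. By Lemma~\ref{lem:reduce},
\begin{equation}\label{eq:final}
|x_{t+1}(w)-\bar x|\le1+\delta d+RS .
\end{equation}
Insert into \eqref{eq:S} the two bounds of Lemma~\ref{lem:walk}, and the bound $\norm{g_a}_1\le2$, which always holds. We obtain, respectively,
\[
S\le4\sqrt{t_\mu},\qquad S\le2\sqrt{2\ln n}\,(1+\ln t_\mu),\qquad S\le4t_\mu .
\]
The middle expression is $\bigo(\log^{3/2}n)$ by \eqref{eq:gap}. Since $w$ was arbitrary, claims (i), (ii) and (iii) follow.
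\end{proof}

\section{A Logarithmic Bound}\label{sec:log}

A different choice of $\beta$ in \eqref{eq:step} gives a single bound that contains both (i) and (ii).

\begin{theorem}\label{thm:log}
Let $d^+\ge2d$. For every cumulatively $\delta$-fair algorithm and every $t>T$, the discrepancy of $x_t$ is $\bigo\big((\delta+1)\,d\sqrt{\log n\cdot\log(2/\mu)}\big)$. In particular, it is $\bigo((\delta+1)\,d\log n)$.
\end{theorem}

\begin{proof}
Sum \eqref{eq:step} with $\beta=2$ over $0\le t<t_\mu$. This gives $\sum_{t=1}^{t_\mu}((t+1)^2-t^2)\,\Phi_t\le8\ln n$, and so $\sum_{t=1}^{t_\mu}t\norm{g_t}_1^2\le4\ln n$. Let $k=\lceil\ln(2n)\rceil$, so that $k\le t_\mu\le2k/\mu$. We use Lemma~\ref{lem:walk} for $t\le k$ and the Cauchy--Schwarz inequality for $t>k$:
\[
\sum_{t=1}^{t_\mu}\norm{g_t}_1\le2\sqrt k+\Big(4\ln n\sum_{k<t\le t_\mu}\frac1t\Big)^{1/2}\le2\sqrt k+2\sqrt{\ln n\cdot\ln(2/\mu)} .
\]
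Now apply \eqref{eq:S} and \eqref{eq:final}, and then \eqref{eq:gap}.
\end{proof}

The underlying bound $S=\bigo(\log n)$ is sharp. On the cycle with $d^+=4$, the eigenvalues are $\cos^2(\pi j/n)$, with eigenvectors whose entries all have modulus $1$. Testing $g_t$ against them gives
\begin{equation}\label{eq:cycle}
\norm{g_t}_1\ge\max_i\lambda_i^{t-1}(1-\lambda_i)=\Omega(1/t)\qquad\text{for }1\le t\le n^2,
\end{equation}
where for large $n$ one can take $j=\lceil n/(4\sqrt t)\rceil$.

\section{Results for Good $s$-Balancers}\label{sec:good}

For completeness we also derive the other upper bound of \cite{B}. We keep their plan and their potentials, and shorten the final induction.

\begin{definition}[\cite{B}]
Let $1\le s\le d^\circ$. A \emph{good $s$-balancer} is a cumulatively $1$-fair algorithm in which every edge leaving $u$ carries at most $\lceil x_t(u)/d^+\rceil$ tokens in step $t$, and at least $\min\{s,\,x_t(u)\bmod d^+\}$ self-loops of $u$ carry exactly that many.
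\end{definition}

\begin{theorem}\label{thm:good}
After $\bigo\big(T+\frac ds\cdot\frac{\log^2n}{\mu}\big)$ steps, a good $s$-balancer has discrepancy at most $2d^+$.
\end{theorem}

This is the running time obtained in the proof of \cite[Theorem~3.3]{B}, where the discrepancy for $\delta=1$ is $3d^++4d^\circ$. For an integer $c$, the potentials of \cite{B} are
\[
\phi_t(c)=\sum_u\big(x_t(u)-cd^+\big)_+\qquad\text{and}\qquad\phi'_t(c)=\sum_u\big(cd^++s-x_t(u)\big)_+ ,
\]
where $(\cdot)_+$ is the positive part. Let $y_t$ be as in the proof of Lemma~\ref{lem:reduce}. The next two lemmas are variants of \cite[Lemmas~3.4, 3.5 and~3.7]{B}; we prove them in Appendix~\ref{app:good}.

\begin{lemma}\label{lem:avg}
For $t\ge T$ and $W\ge1$, the vector $\frac1W\sum_{\tau=t+1}^{t+W}y_\tau$ has discrepancy at most $2/\sqrt n+16Rt_\mu/W$.
\end{lemma}

\begin{lemma}\label{lem:drop}
For a good $s$-balancer, $\phi_t(c)$ and $\phi'_t(c)$ are non-increasing in $t$. If every node $u$ has $y_\tau(u)<cd^+$ for some $\tau\in(t,t']$, then
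\[
\phi_{t'}(c)\le\phi_t(c)-\tfrac s{d^+}\big(\phi_t(c)-\phi_t(c+1)\big).
\]
The same holds for $\phi'$, with the condition $y_\tau(u)>cd^+$ and with $c-1$ in place of $c+1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
By Theorem~\ref{thm:main}(iii), at time $T+1$ there are integers $a<b$ with $\phi'(a)=\phi(b)=0$ and $k:=b-a=\bigo(t_\mu)$. From then on all loads lie in $[ad^+,bd^+]$. We shrink this interval until $k\le2$. Suppose that $k\ge3$, let $j=\lfloor k/3\rfloor$, and set
\[
U_t=\sum_{i=0}^{j-1}2^i\phi_t(b-j+i),\qquad U'_t=\sum_{i=0}^{j-1}2^i\phi'_t(a+j-i).
\]
These are nonnegative integers, non-increasing in $t$, and at most $2^kknd^+$.

Cut time into windows of length $W=\lceil192Rt_\mu/(kd^+)\rceil=\bigo(t_\mu/k)$. By Lemma~\ref{lem:avg} and $kd^+\ge6$, the average of $y_\tau$ over a window has discrepancy at most $\sqrt2+kd^+/12<kd^+/3$. So its entries are all below $(b-j)d^+$, or all above $(a+j)d^+$. In the first case, by Lemma~\ref{lem:drop} and $\phi_t(b)=0$, the window starting at $t$ lowers $U$ by at least
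\[
\frac s{d^+}\sum_{i=0}^{j-1}2^i\big(\phi_t(b-j+i)-\phi_t(b-j+i+1)\big)\ge\frac s{2d^+}\,U_t .
\]
In the second case the same holds for $U'$. Thus each window multiplies $UU'$ by at most $1-s/(2d^+)$. The product is zero after $\bigo(\frac ds(k+\log n))$ windows, that is, after $\bigo(\frac ds\,t_\mu(1+\frac{\log n}k))$ steps.

We can then replace $b$ by $b-j$ or $a$ by $a+j$, which multiplies $k$ by at most $4/5$. Summed over all stages, the time is $\bigo(\frac ds\,t_\mu(\log t_\mu+\log n))$. The theorem follows from \eqref{eq:gap}.
\end{proof}

\section{Conclusion}

Both bounds of \cite{B} for cumulatively fair balancers with at least $d$ self-loops follow from the single inequality \eqref{eq:step}, and so does the bound $\bigo(d\log n)$. Two questions remain. 1)~Is there a cumulatively fair balancer with $d^+\ge2d$ whose discrepancy after time $T$ is $\Omega(d\log n)$? The cycle shows only that the sum $S$ can be of order $\log n$. 2)~Does $S=\bigo(\log n)$ hold for every lazy symmetric chain on $n$ states, however small its spectral gap?

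\appendix
\section*{APPENDIX}

\section{Remarks on the Original Statement and Proof}\label{app:remarks}

These remarks, and all statement numbers quoted from \cite{B}, refer to its arXiv version.

\paragraph{The spectral gap in claim (iii).}
The text of \cite{B} sets $\mu=1-\lambda_2$, and its Lemma~A.1 orders the eigenvalues by absolute value. We follow the lemma, because claim (iii) is false under the signed ordering. Take $K_{d,d}$ with one self-loop per node, for which $1-\lambda_2=d/(d+1)$. Place $d^3$ tokens on each node of one side and none on the other, and let a node with load $x$ send $\lfloor x/(d+1)\rfloor$ tokens to each neighbor. The discrepancy $\Delta_t$ satisfies $\Delta_{t+1}\ge\frac{d-1}{d+1}\Delta_t-2d$, so it stays at least $(d^3-d^2)/2$ for $\lfloor d/4\rfloor$ steps. The signed reading would give $\bigo(d\log d)$ after $\bigo(\log d)$ steps. For claims (i) and (ii) the two readings coincide.

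\paragraph{The original proof of claim (ii).}
Appendix~A.1 of \cite{B} bounds the spectral norm of $P^{a+1}-P^a$ by $\lambda_2^a-\lambda_2^{a+1}$ and then telescopes. That norm equals $\max_i\lambda_i^a(1-\lambda_i)$, and the maximum need not be attained at $\lambda_2$. By \eqref{eq:cycle}, these norms sum to $\Omega(\log n)$ on the cycle, so the argument as written loses a logarithmic factor. Theorem~\ref{thm:main} shows that the claim itself is correct.

\section{Omitted Proofs from Section~\ref{sec:good}}\label{app:good}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
Let $\xi_t=\sum_{a=0}^{t-1}P^a\eps_{t-a}$, so that $\xi_t=P\xi_{t-1}+\eps_t$. By \eqref{eq:unroll},
\[
y_\tau=z_\tau+\eps_\tau=P^{\tau-1}x_1+(P-I)\xi_{\tau-1}+\eps_\tau=P^{\tau-1}x_1+\xi_\tau-\xi_{\tau-1}.
\]
For $\tau>T$ the first term has discrepancy at most $2/\sqrt n$. The other terms telescope to $\xi_{t+W}-\xi_t$. After its mean is subtracted, each $\eps_\tau$ has $\ell_\infty$-norm at most $2R$. The matrix $P$ does not increase this norm, and by \eqref{eq:mix} the matrix $P^{t_\mu}$ at least halves it. So every $\xi_t$ is within $4Rt_\mu$ of a constant vector, and has discrepancy at most $8Rt_\mu$.
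\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drop}]
Let $\rho_t(u)=(x_t(u)-cd^+)_+$ and $m_t(u)=\min\{s,\rho_t(u)\}$. Give each edge the label $f_t(e)-c$. No two edges leaving $u$ have labels of strictly opposite signs, so the positive parts of their labels sum to $\rho_t(u)$. By the definition of a good $s$-balancer, the self-loops contribute at least $m_t(u)$ to this sum.

Let $\sigma_t(u)$ be the corresponding sum over the edges entering $u$, including the self-loops. Then $\sigma_t(u)\ge\rho_{t+1}(u)$ and $\sigma_t(u)\ge m_t(u)$. Consequently,
\[
\phi_t(c)-\phi_{t+1}(c)=\sum_u\big(\sigma_t(u)-\rho_{t+1}(u)\big)\ge\sum_u\big(m_t(u)-m_{t+1}(u)\big)_+ ,
\]
which proves monotonicity. If $y_\tau(u)<cd^+$, then some original edge leaving $u$ has a negative label in step $\tau$, and so $m_\tau(u)=0$. Summing the last display over time therefore gives
\[
\phi_t(c)-\phi_{t'}(c)\ge\sum_um_t(u)\ge\frac s{d^+}\sum_u\min\{d^+,\rho_t(u)\}=\frac s{d^+}\big(\phi_t(c)-\phi_t(c+1)\big).
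\]

For $\phi'$, take $\rho_t(u)=(cd^++s-x_t(u))_+$. Use the label $c+1-f_t(e)$ on the $s$ most loaded self-loops of each node, and $c-f_t(e)$ on all other edges. There are three cases for the edges leaving $u$.
\begin{itemize}
\item If $x_t(u)\le cd^+$, all labels are nonnegative, and the $s$ chosen self-loops have labels at least $1$.
\item If $cd^+<x_t(u)\le cd^++s$, all rounded-up edges are chosen self-loops. So $\rho_t(u)$ self-loops have label $1$, and all other labels are $0$.
\item If $x_t(u)>cd^++s$, all labels are nonpositive.
\end{itemize}
In each case the positive parts sum to $\rho_t(u)$, and the self-loops contribute at least $m_t(u)$. Also, $y_\tau(u)>cd^+$ forces a negative label on an original edge. The argument above now applies, with $c-1$ in place of $c+1$.
\end{proof}

\end{document}
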